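\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textit{\alph*)},ref=\textit{\alph*)}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\phi}{\varphi}

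\title{Classification of integrable systems with conical spherical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The action variables of the Gelfand--Tsetlin system map a flag manifold onto a polytope, but they are not differentiable and some of their fibers are not tori. Such singularities are called spherical. We classify the integrable systems with spherical singularities which are scale invariant near every fiber. The invariants are the polytope, the homogeneous local models, and one cohomology class, and neither of the last two can be omitted. The class vanishes for Gelfand--Tsetlin systems and generic bending flows. We also extend Delzant's theorem to three-dimensional polytopes with conifold vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $M$ be a compact symplectic manifold carrying a completely integrable system. The action variables define an affine structure on the space of its fibers. If they generate a smooth torus action, then this space is a polytope, and Delzant \cite{Del} proved that the polytope determines the system.

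Bolsinov, Matveev, Miranda, and Tabachnikov asked under which assumptions a singular Lagrangian fibration is determined by its affine base \cite[Question~2.1]{BMMT}. Much is known for non-degenerate singularities (see, e.g., \cite{PV}) and for some degenerate ones of corank one \cite{BGK,MV}. There is also a general theory of characteristic classes due to Zung \cite{Zung}. To evaluate them, one has to know the local automorphisms of the system.

The closest relatives of toric manifolds are the systems whose action variables are merely continuous, but still map $M$ onto a polytope, with fibers that are smooth and isotropic. Their singularities, which are in general degenerate, are called \emph{spherical} \cite{Kerr}. The main examples are the Gelfand--Tsetlin systems \cite{GS} and the bending flows \cite{KM}. Their fibers have been described in \cite{Bouloc,BMZ,CKO,CL}, local models and torus actions are studied in \cite{Ala,Lane,CK}, and further examples are found in \cite{Kerr,FD}. These works concern particular systems. The symplectic invariants of this class of singularities are listed as open in the discussion of Zung's Problem~2.9 in \cite{BMMT}.

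In this paper we give a complete set of invariants, in every dimension, for the systems with spherical singularities which are \emph{conical}. This means that near each fiber the system is isomorphic to a scale invariant one, its \emph{homogeneous model}. The models determine a sheaf $\fM$ on the polytope $P$. It consists of the action variables whose time-one flow extends smoothly over a fiber, modulo those which are themselves smooth. Our main result, Theorem~\ref{thm:main}, says that the systems with given models are classified by $H^1(P,\fM)$, and that the obstruction to their existence lies in $H^2(P,\fM)$.

The essential point is to find all local automorphisms. A scaling argument, used by Miranda and Zung \cite{MZ} for non-degenerate singular points, reduces this to the homogeneous ones. We then show that a homogeneous automorphism translates all Liouville tori by the same element (Proposition~\ref{prop:key}). No classification of the models is needed for this. The passage from local to global uses gerbes in the same way as Knop's classification of multiplicity free manifolds \cite{Knop1,Knop2}.

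The second part contains the applications. Gelfand--Tsetlin systems on all coadjoint orbits of $U(d)$, and bending flows on all smooth polygon spaces, are conical. For the former, and for the latter with generic side lengths, $\fM$ has no higher cohomology. So a system which is locally isomorphic to one of them over $P$ is globally isomorphic to it. For three-dimensional polytopes with conifold vertices, such as that of $U(3)$, the base determines even the models (Theorem~\ref{thm:conifold}). Finally, two examples show that in general the base does not determine the models, and that the models do not determine the system.

We do not treat spherical singularities which are not conical, and we do not list all homogeneous models. In particular, we leave open whether the models of the Gelfand--Tsetlin system are determined by its base when $d\ge4$.

\medskip
\noindent\textbf{Notation:} \emph{a)} $T$ is a torus of dimension $n$ with Lie algebra $\ft$, and $N=\ker(\exp)\subset\ft$. Elements of $\ft$ are regarded as linear functions on $\ft^*$. Smooth means $C^\infty$.

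\emph{b)} $P$ is a non-empty, convex, relatively open subset of an $n$-dimensional polyhedron in $\ft^*$, usually a polytope or a cone. Its interior is $P^0$, and $C_x=\RR_{\ge0}(P-x)$ is its tangent cone at $x\in P$.

\part{Automorphisms and classification}

The first three sections determine the local automorphisms of a conical system. The classification is deduced from this in section~\ref{sec:class}.

\section{Spherical singularities}

\begin{definition}\label{def:system}
Let $U\subseteq P$ be open. An \emph{integrable system with spherical singularities} over $U$, or briefly a \emph{system}, is a symplectic $2n$-manifold $(M,\omega)$ with a proper continuous surjection $\psi:M\to U$ such that:
\begin{enumerate}
\item\label{it:a} $M^0:=\psi^{-1}(U\cap P^0)$ is dense. It carries a free Hamiltonian $T$-action with momentum map $\psi$ whose orbits are the fibers.
\item\label{it:b} All fibers of $\psi$ are connected isotropic submanifolds.
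\item\label{it:c} Let $\cC$ be the sheaf of continuous functions $h$ on $U$ for which $h\circ\psi$ is smooth. Then locally on $U$, finitely many sections of $\cC$ separate points.
\end{enumerate}
The pair $(U,\cC)$ is the \emph{base}. An \emph{isomorphism} of systems is a symplectomorphism commuting with the maps $\psi$.
\end{definition}

Thus $\psi$ is the action map and $\cC$ is the sheaf of smooth first integrals. For open $V\subseteq U$ we put $M_V=\psi^{-1}(V)$.

\begin{lemma}\label{lem:basic}
Let $M$ be a system over $U$.
\begin{enumerate}
\item A smooth function $g$ on $M$ which is constant on the fibers in $M^0$ equals $h\circ\psi$ with $h\in\cC(U)$. Its Hamiltonian flow is complete and consists of automorphisms.
\item The sheaf $\cC$ is fine.
\item Every automorphism is given on $M^0$ by $m\mapsto a(\psi(m))m$, where $a:U\cap P^0\to T$ is a smooth map whose derivatives $\ft^*\to\ft$ are symmetric. In particular, automorphisms commute.
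\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a)} The Hamiltonian vector field of $g$ is tangent to the Lagrangian tori in $M^0$. By density, its local flow preserves $\psi$ everywhere, so it is complete by properness. It is therefore tangent to all fibers. These are isotropic and connected, so $g$ is constant on them. The function $h$ is continuous since $\psi$ is a closed map.

\emph{b)} The functions in \ref{it:c} embed a compact neighborhood of a given point into some $\RR^k$. Composing them with bump functions yields sections of $\cC$ with arbitrarily small support, and hence partitions of unity.

\emph{c)} An automorphism preserves the Hamiltonian vector fields of the components of $\psi$, so it commutes with $T$. In action-angle coordinates it is $(x,\theta)\mapsto(x,\theta+a(x))$. This map is symplectic exactly when $da$ is symmetric.
\end{proof}

\begin{definition}
A \emph{homogeneous model} is a system $\psi:X\to C$ over a polyhedral cone together with a smooth map $[0,\infty)\times X\to X$, $(s,m)\mapsto\kappa_s(m)$, such that
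\[
\kappa_1=\mathrm{id},\qquad \kappa_{rs}=\kappa_r\kappa_s,\qquad \kappa_s^*\omega=s^2\omega,\qquad \psi\circ\kappa_s=s^2\psi,
\]
and such that $\kappa_0$ is the identity on $L:=\psi^{-1}(0)$. A system $(M,\psi)$ over $U$ is \emph{conical} if for every $x\in U$ the system $(M,\psi-x)$ is isomorphic, over a neighborhood of $0$, to a homogeneous model over $C_x$.
\end{definition}

A map between models is \emph{homogeneous} if it commutes with all $\kappa_s$. A smooth function $g$ \emph{has degree $d$} if $g\circ\kappa_s=s^dg$ for $s>0$. Since $\omega$ and $\psi$ scale in the same way, $\kappa_s$ commutes with $T$ on $X^0$ for $s>0$.

\begin{remark}\label{rem:toric}
Suppose that $\psi$ is smooth near the fiber over $x$. Then $T$ acts smoothly there by Lemma~\ref{lem:basic}. By the local normal form for toric manifolds \cite{Del}, the cone $C_x$ is unimodular, and near the fiber the system is the standard one on $T^*(S^1)^k\times\CC^{n-k}$. This is a homogeneous model which depends only on $C_x$.
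\end{remark}

\section{Homogeneous models}

Let $X$ be a homogeneous model. Then $\kappa_0:X\to L$ is a smooth retraction. Let $\mathcal V=\ker d\kappa_0$ and let $\mathcal V^\omega$ be its symplectic orthogonal. The Euler field $E=\partial_s\kappa_s|_{s=1}$ is a section of $\mathcal V$. The coordinates in the next lemma go back to Grabowski and Rotkiewicz \cite{GR}.

\begin{lemma}\label{lem:coord}
For $y\in L$ there are tuples $q,z,p$ of smooth functions on $X$, of degree $0,1,2$ respectively, and a neighborhood $W\subseteq L$ of $y$, such that $(q,z,p)$ is a diffeomorphism from $\kappa_0^{-1}(W)$ onto $q(W)\times\RR^{2n-2l}\times\RR^l$, where $l=\dim L$. In these coordinates:
\begin{enumerate}
\item A function of degree $d$ is a polynomial in $(z,p)$ of weighted degree $d$.
\item $\mathcal V^\omega$ is spanned by the $\partial_p$. Along $L$, the bundle $TL^\omega$ is spanned by the $\partial_q$ and $\partial_z$.
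\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives $D_s$ of $\kappa_s$ at $y$ form a one-parameter group for $s>0$, and they are smooth at $s=0$. Hence $D_s=\sum_{d\ge0}s^d\Pi_d$ for complementary projections $\Pi_d$, and $\Pi_0$ has image $T_yL$. The form $\omega$ pairs weight $d$ non-degenerately with weight $2-d$. So only the weights $0,1,2$ occur, with multiplicities $l$, $2n-2l$, $l$.

For any smooth $g$, the function $\frac1{d!}\partial_s^d(g\circ\kappa_s)|_{s=0}$ has degree $d$, and its differential at $y$ is $dg\circ\Pi_d$. This provides functions $(q,z,p)$ which form a chart near $y$. Since $\kappa_s(m)\to\kappa_0(m)$ for $s\to0$, equivariance extends the chart to all of $\kappa_0^{-1}(W)$.

Assertion \emph{a)} is Taylor's formula. The forms $\iota_{\partial_p}\omega$ are $\kappa$-invariant, so they involve only the $dq$. Thus $\partial_p\in\mathcal V^\omega$, and these vectors span for reasons of dimension. The description of $TL^\omega$ follows from the pairing of weights.
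\end{proof}

\begin{corollary}\label{cor:cotangent}
If $L$ is Lagrangian then $X=T^*L$, with $\kappa_s$ acting as multiplication by $s^2$. Homogeneous isomorphisms between such models are cotangent lifts of diffeomorphisms.
\end{corollary}

\begin{proof}
There are no coordinates $z$. The primitive $\frac12\iota_E\omega=\sum p_i\,\iota_{\partial_{p_i}}\omega$ of $\omega$ defines a diffeomorphism $X\to T^*L$ under which it becomes the tautological form. Homogeneous isomorphisms preserve this form.
\end{proof}

\begin{proposition}\label{prop:scale}
Let $X,X'$ be homogeneous models over $C$, let $U\subseteq C$ be a convex open neighborhood of $0$, and let $\phi:X_U\to X'_U$ be an isomorphism. Then $\phi_s:=\kappa'_{1/s}\,\phi\,\kappa_s$ extends to a smooth family of isomorphisms $X_U\to X'_U$, $s\in[0,1]$. Moreover, $\phi_0$ extends to a homogeneous isomorphism $X\to X'$.
\end{proposition}

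\begin{proof}
The map $\phi$ sends $L$ to $L'$, and therefore $TL^\omega$ to $TL'^\omega$. By Lemma~\ref{lem:coord}, the functions $z'\circ\phi$ vanish on $L$, and the functions $p'\circ\phi$ vanish on $L$ together with their $z$-derivatives. Hence
\[
q'\phi(q,sz,s^2p),\qquad s^{-1}z'\phi(q,sz,s^2p),\qquad s^{-2}p'\phi(q,sz,s^2p)
\]
are smooth at $s=0$. The same holds for $\phi^{-1}$, so $\phi_0$ is a diffeomorphism. It preserves $\omega$ and $\psi$ by continuity. The identity $\phi_s\kappa_r=\kappa'_r\phi_{sr}$ shows that it is homogeneous.
\end{proof}

The following statement is the main step of the classification.

\begin{proposition}\label{prop:key}
A homogeneous automorphism $\phi$ of $X$ acts on $X^0$ as an element of $T$.
\end{proposition}

\begin{proof}
Write $\phi(m)=a(\psi(m))m$ as in Lemma~\ref{lem:basic}. Fix $x\in C^0$ and let $A:\ft^*\to\ft$ be the derivative of $a$ at $x$. We first claim that
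\begin{equation}\label{eq:vertical}
A(d\psi(v))=0\qquad\text{for all $m\in\psi^{-1}(x)$ and $v\in\mathcal V_m$.}
\end{equation}
Let $g$ be a function of degree $0$, $1$, or $2$. For $k\ge1$, the restriction of $g\circ\phi^k$ to the fiber of $\kappa_0$ through $m$ is a polynomial of degree at most $2$. The automorphism $\phi$ preserves the compact neighborhood $\{|\psi|\le1\}$ of $L$. So these polynomials are uniformly bounded near the origin, and their coefficients are bounded. In particular, the derivatives $v(g\circ\phi^k)$ are bounded in $k$. On the other hand, with $\eta=A(d\psi(v))$ acting as a vector field,
\[
v(g\circ\phi^k)=v(g\circ a(x)^k)+k\cdot(\eta g)(a(x)^km).
\]
The first summand is bounded since $T$ is compact. Let $k\to\infty$ along a sequence with $a(x)^k\to1$. Then we get $(\eta g)(m)=0$. The functions $g$ contain a coordinate system at $m$, and $T$ acts freely, so $\eta=0$. This proves \eqref{eq:vertical}.

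Let $S\subseteq T$ be the closed subgroup which fixes the restrictions to $\psi^{-1}(x)$ of all functions of degree $0$ or $1$. By Lemma~\ref{lem:coord}, an element $\xi\in\ft$ lies in $\operatorname{Lie}S$ if and only if its vector field takes values in $\mathcal V^\omega$ along $\psi^{-1}(x)$. By the momentum map property this means
\begin{equation}\label{eq:LieS}
\xi(d\psi(v))=0\qquad\text{for all $m\in\psi^{-1}(x)$ and $v\in\mathcal V_m$.}
\end{equation}
Since $A$ is symmetric, \eqref{eq:vertical} shows that the image of $A$ lies in $\operatorname{Lie}S$.

Now take $v=E_m$ in \eqref{eq:LieS}. As $d\psi(E_m)=2x$, every $\xi\in\operatorname{Lie}S$ vanishes at $x$. But $\operatorname{Lie}S$ is spanned by elements of $N$. Hence $A=0$ whenever no non-zero element of $N$ vanishes at $x$. Such points are dense in $C^0$, so $a$ is constant.
\end{proof}

\section{The sheaf of automorphisms}

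Let $M$ be a conical system over $U$, and let $\fA$ be the sheaf $V\mapsto\operatorname{Aut}(M_V)$. We define two subsheaves of the constant sheaf $\ft$ by their stalks:
\begin{align*}
\fE_x&=\{\xi\in\ft\mid \exp\xi\text{ extends to an automorphism near }\psi^{-1}(x)\},\\
\fS_x&=\{\xi\in\ft\mid \xi\circ\psi\text{ is smooth near }\psi^{-1}(x)\}.
\end{align*}
Then $N\subseteq\fE$ and, by Lemma~\ref{lem:basic}, $\fS=\fE\cap\cC$ inside the sheaf of continuous functions. Put
\[
\fM:=\fE/\fS=(\cC+\fE)/\cC.
\]
For a section $f$ of $\cC+\fE$, the map $m\mapsto\exp(df_{\psi(m)})\,m$ on $M^0$ extends to an automorphism $\Phi(f)$.

\begin{theorem}\label{thm:auto}
The sequence of sheaves
\[
0\longrightarrow\RR\oplus N\longrightarrow\cC+\fE\overset\Phi\longrightarrow\fA\longrightarrow0
\]
is exact.
\end{theorem}

\begin{proof}
Over a convex open set, $\Phi(f)=\mathrm{id}$ means that $df$ is a constant in $N$. This gives the kernel.

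For surjectivity, let $\phi$ be an automorphism of $X_V$, where $X$ is a homogeneous model and $V$ is a convex open neighborhood of $0$. Let $\phi_s$ be as in Proposition~\ref{prop:scale}. By Proposition~\ref{prop:key}, $\phi_0=\Phi(\xi)$ with $\xi\in\fE(V)$.

The symplectic vector fields $Y_s=(\partial_s\phi_s)\circ\phi_s^{-1}$ are tangent to the fibers of $\psi$. Since the fibers are isotropic, the closed forms $\iota_{Y_s}\omega$ restrict to zero on them, and in particular on $L$. As $\kappa$ retracts $X_V$ onto $L$, the field $Y_s$ has a unique Hamiltonian vanishing on $L$, which depends smoothly on $s$. It is constant on the fibers, so it equals $h_s\circ\psi$ with $h_s\in\cC(V)$. In action-angle coordinates one reads off $\phi=\Phi\bigl(\xi+\int_0^1h_s\,ds\bigr)$.
\end{proof}

\section{The classification}\label{sec:class}

By Proposition~\ref{prop:scale}, the model of a conical system at a point is unique up to homogeneous isomorphism. So the following makes sense.

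\begin{definition}
The \emph{type} of a conical system is the family of the isomorphism classes of its homogeneous models. A family $\tau=(X_x)_{x\in P}$ of homogeneous models over the cones $C_x$ is \emph{coherent} if, locally on $P$, it is the type of a conical system.
\end{definition}

Systems of the same type are locally isomorphic, and isomorphisms commute with $T$. Hence a coherent family defines the sheaves $\cC,\fE,\fS,\fM$ on all of $P$. The same holds for $\fA$, when its sections are regarded as maps $a$ as in Lemma~\ref{lem:basic}.

\begin{theorem}\label{thm:main}
Let $\tau$ be a coherent family on $P$.
\begin{enumerate}
\item There is a class $o(\tau)\in H^2(P,\fM)$ which vanishes if and only if there is a conical system of type $\tau$ over $P$.
\item In that case, $H^1(P,\fM)$ acts simply transitively on the set of isomorphism classes of such systems.
\end{enumerate}
\end{theorem}

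\begin{proof}
Systems of type $\tau$ over open subsets of $P$ can be glued, and so can their isomorphisms. They exist locally and are locally isomorphic. Thus they form a gerbe, whose band is the abelian sheaf $\fA$. Such a gerbe has a class in $H^2(P,\fA)$ which vanishes exactly when there is a global object, and then the isomorphism classes of global objects form a torsor under $H^1(P,\fA)$; see \cite[\S5.2]{Bry}.

Constant sheaves on the convex set $P$ have no higher cohomology, and neither has the fine sheaf $\cC$. So Theorem~\ref{thm:auto} gives
\[
H^i(P,\fA)\cong H^i(P,\cC+\fE)\cong H^i(P,\fM)\qquad\text{for }i\ge1.\qedhere
\]
\end{proof}

In the classical examples $\fM$ is a sum of constant sheaves on faces of $P$. Such sums also occur, for the walls of a root system, in the vanishing theorem of \cite{Knop2}.

\begin{definition}
A coherent family \emph{has simple walls} if there are $\alpha_1,\ldots,\alpha_r\in\ft^*$ and non-empty faces $F_1,\ldots,F_r$ of $P$ with the following property. For every $x\in P$, the $\alpha_j$ with $x\in F_j$ are linearly independent, and
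\[
\fE_x=\{\xi\mid\alpha_j(\xi)\in\ZZ\text{ if }x\in F_j\},\qquad
\fS_x=\{\xi\mid\alpha_j(\xi)=0\text{ if }x\in F_j\}.
\]
\end{definition}

\begin{corollary}\label{cor:walls}
If $\tau$ has simple walls then there is exactly one conical system $M$ of type $\tau$ over $P$, up to isomorphism. Moreover,
\[
\operatorname{Aut}(M)/\Phi(\cC(P))\cong\ZZ^r/(\alpha_1,\ldots,\alpha_r)(N).
\]
\end{corollary}

\begin{proof}
The $\alpha_j$ induce an isomorphism $\fM\cong\bigoplus_j\ZZ_{F_j}$. Faces are convex, so $H^0(P,\fM)=\ZZ^r$ and the higher cohomology vanishes. Now apply Theorem~\ref{thm:main}. For the last assertion, observe that $(\cC+\fE)(P)$ maps onto $\ZZ^r$ with kernel $\cC(P)$, and onto $\operatorname{Aut}(M)$ with kernel $\RR\oplus N$.
\end{proof}

\part{Applications}

We first check that the classical systems are conical and compute their sheaves $\fM$. The last two sections examine whether the base alone suffices.

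\section{Systems obtained by reduction}

Let $G$ be a compact connected Lie group, and let $Y$ be a Hamiltonian $G\times G$-manifold with proper momentum map $(\mu_1,\mu_2)$. Assume that $Y$ is multiplicity free, i.e., that the preimage of a coadjoint orbit consists of at most one orbit. Assume also that the diagonal acts freely on $Z=\{\mu_1+\mu_2=0\}$. On $M=Z/G$, let $\psi$ be the map induced by $\mu_2$ with values in a Weyl chamber of $G$.

\begin{proposition}\label{prop:reduction}
Suppose that $P=\psi(M)$ is a polytope, and that Definition~\ref{def:system}\,\ref{it:a} holds for some identification of its affine span with $\ft^*$. Then $M$ is a conical system.
\end{proposition}

\begin{proof}
The invariant polynomials in $\mu_2$ give \ref{it:c}. Let $x\in P$, let $H$ be its stabilizer in $G$, and let $B\subset\mathfrak h^*$ be a small invariant ball around $x$. By the cross-section theorem \cite[\S26]{GSbook}, $Y'=\{-\mu_1,\mu_2\in B\}$ is a Hamiltonian $H\times H$-manifold. Its reduction by the diagonal $H$ is the part of $M$ over a neighborhood of $x$.

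Subtract $(-x,x)$ from the momentum map of $Y'$. Then the zero level is a single orbit $(H\times H)/R$. By the local normal form \cite[\S41]{GSbook}, a neighborhood of it is isomorphic to a neighborhood of the zero section in
\[
Y_0=(H\times H)\times^R(\mathfrak r^\perp\times V),\qquad \mu[h,\nu,v]=h\cdot(\nu+\mu_V(v)).
\]
Here $V$ is a symplectic representation of $R$ with quadratic momentum map $\mu_V$. Since $\mu_V$ vanishes only at $0$, the map $\mu$ is proper. So the two neighborhoods may be taken to be preimages of a ball.

The maps $\kappa_s[h,\nu,v]=[h,s^2\nu,sv]$ are equivariant, and they multiply $\mu$ and the symplectic form by $s^2$. Hence the diagonal $H$ acts freely on its whole zero level, and $\kappa$ descends to the reduced space $X$. The map from $X$ to the Weyl chamber of $H$ scales by $s^2$, and near its zero fiber it agrees with $\psi-x$. That fiber is the connected submanifold $H\backslash(H\times H)/R$. It is fixed by $\kappa_0$, and it is isotropic because $\kappa_0^*\omega=0$. This proves \ref{it:b} for $M$. By scaling, $X$ is a system over $C_x$, and so it is a homogeneous model.
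\end{proof}

\section{Gelfand--Tsetlin systems and bending flows}

\subsection*{Gelfand--Tsetlin systems}
Let $\cO$ be the manifold of Hermitian $d\times d$-matrices $A$ with eigenvalues $\lambda_1\ge\ldots\ge\lambda_d$, not necessarily distinct. Let $A_k$ be the upper left $k\times k$-block, with eigenvalues $\lambda^k_1\ge\ldots\ge\lambda^k_k$. These numbers, which we call row $k$, fill out the polytope $P$ given by
\[
\lambda^d_i=\lambda_i,\qquad\lambda^{k+1}_i\ge\lambda^k_i\ge\lambda^{k+1}_{i+1}.
\]
The entry $\lambda^k_i$ has range $[\lambda_{i+d-k},\lambda_i]$. We call it \emph{free} if it is not constant. The free entries are the components of $\psi$, and we write $\xi=\sum\xi^k_i\lambda^k_i$. Condition \ref{it:a} holds with $N=\{\xi^k_i\in2\pi\ZZ\}$. The flow of $\lambda^k_i$ conjugates $A$ by the element of $U(k)$ which rotates the corresponding eigenline of $A_k$; see \cite{GS,CKO}.

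Let $b\in\CC^k$ be the last column of $A_{k+1}$ without its diagonal entry $\delta$. Let $w_i$ be the squared length of its $i$-th component in an orthonormal eigenbasis of $A_k$. Then
\begin{equation}\label{eq:schur}
\frac{\det(z-A_{k+1})}{\det(z-A_k)}=z-\delta-\sum_i\frac{w_i}{z-\lambda^k_i}.
\end{equation}
So the two spectra determine $A_{k+1}$ up to conjugation by $U(k)$. In other words, $T^*U(k+1)$ is multiplicity free for $U(k+1)\times U(k)$.

Now let $G=\prod_{k=1}^dU(k)$ and $Y=\cO\times\prod_{k=1}^dT^*U(k)$. The first copy of $U(k)$ acts on $T^*U(k)$ from the left. The second copy acts on $T^*U(k+1)$ from the right, or on $\cO$ if $k=d$. The diagonal acts freely and the reduction is $\cO$. Thus $(\cO,\psi)$ is conical by Proposition~\ref{prop:reduction}.

\begin{theorem}\label{thm:GT}
The Gelfand--Tsetlin system on $\cO$ has simple walls. Every system over $P$ which is locally isomorphic to it is isomorphic to it. Every automorphism of it is the time-one flow of a smooth first integral.
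\end{theorem}

\begin{proof}
A \emph{wall} is a pair of free entries $\lambda^k_i,\lambda^k_j$, $i<j$, with no free entry between them, such that the face $F=\{\lambda^k_i=\lambda^k_j\}$ is non-empty. Put $\alpha(\xi)=(\xi^k_i-\xi^k_j)/2\pi$. These forms map $N$ onto $\ZZ^r$. So by Corollary~\ref{cor:walls} only the first assertion needs proof.

The sum of the eigenvalues in an isolated cluster is a smooth function of a Hermitian matrix. Hence $\xi\in\fS_x$ if $\alpha(\xi)=0$ for all walls through $x$. Consequently, $\xi\in N+\fS_x\subseteq\fE_x$ if all these $\alpha(\xi)$ are integers. It remains to show that $\xi\in\fE_x$ implies $\alpha(\xi)\in\ZZ$. The statement about $\fS_x$ then follows, since it is a vector space contained in $\fE_x$.

\emph{Step 1: On the relative interior of $F$ we have $\lambda^{k+1}_i>\lambda^k_i=\lambda^k_j>\lambda^{k+1}_{j+1}$.} By convexity and symmetry, it suffices to find one point of $F$ with the first inequality. Give each entry the value in its range which is closest to $\lambda_{i+d-k}$. This is a point of $P$. It lies in $F$ because the ranges of $\lambda^k_i$ and $\lambda^k_j$ meet. Now raise $\lambda^l_m$ to $\lambda_m$ whenever $m<i$, or $m=i$ and $l>k$. The result is still in $F$, and it has $\lambda^{k+1}_i=\lambda_i>\lambda_{i+d-k}=\lambda^k_i$.

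\emph{Step 2: A smooth first integral.} Let $\xi\in\fE_x$ and let $F\ni x$ be a wall in row $k$. By induction on $k$, the part of $\xi$ in the rows below $k$ lies in $\fE_x$, so we may assume that it is zero. The flows of the rows above $k$ fix $A_{k+1}$. Hence $\exp\xi$ multiplies the component of $b$ along a free eigenvalue $\lambda^k_l$ by $t_l=\exp(\pm\sqrt{-1}\,\xi^k_l)$, the sign being fixed by convention.

Choose $y$ in the relative interior of $F$ so close to $x$ that $\xi\in\fE_y$, and put $c=\lambda^k_i(y)$. Let $\Pi(A)$ be the spectral projection of $A_k$ for the eigenvalues near $c$. By Step 1 these are $\lambda^k_i,\ldots,\lambda^k_j$. The function
\[
g(A)=\bigl\langle\Pi(A)\bigl(b(\exp\xi\cdot A)-b(A)\bigr),\,b(A)\bigr\rangle
\]
is smooth near $\psi^{-1}(y)$. On $\cO^0$ it equals $(t_i-1)w_i+(t_j-1)w_j$, which depends only on $\psi$ by \eqref{eq:schur}. By Lemma~\ref{lem:basic}, this function on $P^0$ has a limit at $y$.

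\emph{Step 3: The limit.} Put $\nu=\lambda^{k+1}_{i+1}$. If $j>i+1$, then the entries $\lambda^k_{i+1},\ldots,\lambda^k_{j-1}$ are identically $c$, and hence so are $\lambda^{k+1}_{i+1},\ldots,\lambda^{k+1}_j$. So in all cases the left-hand side of \eqref{eq:schur} equals
\[
R(z)\,\frac{z-\nu}{(z-\lambda^k_i)(z-\lambda^k_j)},
\]
where $R$ collects the remaining factors. By Step 1, $R$ is continuous near $(y,c)$, and its value $R_0$ there is non-zero. Taking residues gives
\[
w_i=-R(\lambda^k_i)\,\sigma,\qquad w_j=-R(\lambda^k_j)(1-\sigma),\qquad\text{where }\sigma=\frac{\lambda^k_i-\nu}{\lambda^k_i-\lambda^k_j}.
\]
The function $\sigma$ is constant on every segment from $P^0$ to $y$, but it is not constant on $P^0$. Along such a segment $g$ tends to $-R_0\bigl(t_j-1+(t_i-t_j)\sigma\bigr)$. Therefore $t_i=t_j$, i.e., $\alpha(\xi)\in\ZZ$.
\end{proof}

\subsection*{Bending flows}
Let $M$ be the space of closed polygons in $\RR^3$ with side lengths $r_1,\ldots,r_{n+3}$, modulo proper motions. Assume that it is non-empty and contains no collinear polygon. Fix a triangulation, with diagonals $d_e$. The lengths $\ell_e=|d_e|$ are the components of $\psi$. The flow of $\ell_e$ rotates one of the two halves of the polygon about $d_e$ with period $2\pi$, and \ref{it:a} holds \cite{KM}.

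This system is conical. Indeed, let $G$ have one factor $\SO(3)$ for each side and each diagonal. Let $Y$ be the product of a sphere of radius $r_i$ for each side and of $T^*(\SO(3)^3/\SO(3))$ for each triangle. Every side or diagonal belongs to two factors of $Y$, so $G\times G$ acts. The action is multiplicity free because a triangle is determined by its side lengths. The reduction is $M$, so Proposition~\ref{prop:reduction} applies.

\begin{theorem}
Assume that no sum $\sum_{i\in I}\pm r_i$ with $I\ne\varnothing$ is zero. Then all assertions of Theorem~\ref{thm:GT} hold for the bending flows.
\end{theorem}

\begin{proof}
The walls are the non-empty faces $F_e=\{\ell_e=0\}$, with $\alpha_e(\xi)=\xi_e/2\pi$. As before, we only have to show that $\xi\in\fE_x$ and $x\in F_e$ imply $\xi_e\in2\pi\ZZ$.

By assumption, sides which add up to zero are never collinear, so their sum is a submersion there. Hence, among the polygons with $d_e=0$, the vanishing of another diagonal has codimension $3$. After moving $x$ slightly inside $F_e$, we may therefore assume that all other $\ell_{e'}$ are smooth, and then that $\xi=\xi_e\ell_e$.

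Fix a polygon over $x$. For every unit vector $u$, it is a limit of polygons in $M^0$ with $d_e/\ell_e\to u$. By continuity, the polygon obtained by rotating its first half about $u$ through the angle $\xi_e$ is independent of $u$, up to proper motions. Neither half is collinear, so the rotation itself is independent of $u$. Thus it is trivial.
\end{proof}

\section{Conifold vertices}

Let $n=3$. A cone $C\subset\ft^*$ is a \emph{conifold cone} if $\ft$ has a basis $\ell,a,b$ such that
\[
C=\{|a|\le\ell,\ |b|\le\ell\}
\]
and $N/2\pi$ is generated by $\frac12(\ell\pm a)$ and $\frac12(\ell\pm b)$. These are the primitive facet normals. So $C$ determines $\ell$, and it determines $a,b$ up to signs and order. Away from $0$ the cone is unimodular.

The Gelfand--Tsetlin polytope of a regular orbit of $U(3)$ has one such vertex. Taking $\lambda_2=0$, we have there $\ell=\lambda^2_1-\lambda^2_2$, $a=\lambda^2_1+\lambda^2_2$, and $b=a-2\lambda^1_1$. The functions $a,b,\ell^2$ are smooth. Alamiddine \cite{Ala} related this singularity to the geodesic flow on $S^3$. We show that the smoothness of these three functions already forces that model. For a related rigidity of magnetic flows see \cite{AL}.

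\begin{proposition}\label{prop:round}
Let $X$ be a homogeneous model over a conifold cone on which $a$, $b$, and $\ell^2$ are smooth. Then $X\cong T^*S^3$, where $\ell$ is the norm of the round metric and $\frac12(a\pm b)$ generate the standard torus action on $S^3\subset\CC^2$.
\end{proposition}

\begin{proof}
The functions $p_1=\frac12(a+b)$ and $p_2=\frac12(a-b)$ generate an effective action of a $2$-torus $T'$ on $X$. On $X\setminus L$ the whole map $\psi$ is smooth.

\emph{Step 1: $L$ is Lagrangian.} By Remark~\ref{rem:toric} and Theorem~\ref{thm:main}, there is only one toric system over the convex set $C\setminus\{0\}$. One such system is the reduction of $\CC^4\setminus\{0\}$ at level zero by the circle with weights $(1,1,-1,-1)$. Hence $X\setminus L\cong\RR\times(S^3\times S^3)/S^1$ has $\pi_1=0$ and $\pi_2=\ZZ$.

Suppose $\dim L\le2$. Then the fibers of the bundle $X\setminus L\to L$ are $2$-connected, so $L=S^2$. Some circle in $T'$ acts trivially on $L$. Its momentum function has degree $2$ and is critical along $L$. So it is a quadratic form in the two coordinates $z$, namely the Hamiltonian of the linear action on $TL^\omega/TL$. This action has constant weight, so the function does not change sign. But every non-zero combination of $a$ and $b$ changes sign on $C$, a contradiction.

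\emph{Step 2: The form of the metric.} Now $X=T^*L$ by Corollary~\ref{cor:cotangent}. By homogeneity, $\ell^2$ is a Riemannian metric, and $a,b$ are the momenta of Killing fields $A,B$ of length at most $1$. The set $\{\ell=a=1\}$ is a closed $3$-manifold, being a level set of $\ell$ in a toric divisor. It consists of the covectors dual to $A$ at the points where $|A|=1$. So it injects into $L$, and by invariance of domain it maps onto $L$. Thus $|A|=1$ everywhere, and likewise $|B|=1$.

It follows that $\frac12(A+B)$ and $\frac12(A-B)$ are orthogonal, of lengths $\cos\beta$ and $\sin\beta$ for a function $\beta$. The edges of $C$ show that each of them vanishes somewhere. So $L/T'$ is an interval $[0,r_1]$ whose ends are these two zero sets. Over its interior the metric is
\[
dr^2+\cos^2\beta(r)\,d\theta_1^2+\sin^2\beta(r)\,d\theta_2^2,\qquad\beta(0)=0,\quad\beta(r_1)=\tfrac\pi2,
\]
with $\theta_i\in\RR/2\pi\ZZ$.

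\emph{Step 3: The metric is round.} We have
\[
\ell^2-a^2=p_r^2+(p_1\tan\beta-p_2\cot\beta)^2.
\]
Fix $r_0\in(0,r_1)$ and reduce by $T'$ at $p_1=\cos^2\beta(r_0)$, $p_2=\sin^2\beta(r_0)$. Then $a=1$, and on the $(r,p_r)$-plane
\[
\tfrac12(\ell-a)=\tfrac14p_r^2+\beta'(r_0)^2(r-r_0)^2+\text{terms of higher order}.
\]
The linearized flow has frequency $|\beta'(r_0)|$. On the other hand, $\frac12(\ell-a)$ generates the circle fixing a toric divisor, which acts on the normal plane with weight $\pm1$. Hence $\beta(r)=r$, and $L$ is the unit sphere.
\end{proof}

\begin{theorem}\label{thm:conifold}
Let $P$ be a three-dimensional polytope whose tangent cone at each vertex is unimodular or a conifold cone. Then there is exactly one conical system over $P$, up to isomorphism, for which $a,b,\ell^2$ are smooth near the fiber over each conifold vertex and $\psi$ is smooth away from these fibers.

In particular, a conical system with the same base as the Gelfand--Tsetlin system on a regular orbit of $U(3)$ is isomorphic to it.
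\end{theorem}

\begin{proof}
The type is determined by Remark~\ref{rem:toric} and Proposition~\ref{prop:round}. It is coherent, since the conifold model is realized by $U(3)$ and is toric away from its vertex. The sheaf $\fM$ has finite support. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}

We finish by showing that both the type and the cohomology class are needed in Theorem~\ref{thm:main}.

\subsection*{Zoll surfaces}
For every odd smooth function $h:[-1,1]\to(-1,1)$ with $h(1)=0$, the formula
\[
(1+h(\cos r))^2\,dr^2+\sin^2r\,d\theta^2
\]
defines a metric on $S^2$ whose geodesics are all closed of length $2\pi$ \cite[Ch.~4]{Besse}. Each geodesic other than the equator oscillates exactly once in latitude. Let $\ell$ be the norm on $T^*S^2$ and let $J$ be the momentum of $\partial_\theta$. Then $(\ell,J)$ is a homogeneous model over the cone $|J|\le\ell$, with $N=2\pi\ZZ^2$. The symplectic cut at $\ell=1$ is a compact conical system $M_h$ over the triangle $\Delta=\{|J|\le\ell\le1\}$.

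All $M_h$ are given by the smooth integrals $(\ell^2,J)$. Their image, their bifurcation diagram, the topology of their fibers, and the actions as functions of the integrals do not depend on $h$. However, by Proposition~\ref{prop:scale} and Corollary~\ref{cor:cotangent}, an isomorphism $M_h\cong M_{h'}$ yields an isometry preserving $\partial_\theta$. This forces $h'=\pm h$. So one affine base carries an infinite-dimensional family of systems.

\subsection*{Two systems of the same type}
Let $M=M_0\times S^2$, with third action $w\in[0,1]$ of period $2\pi$. Then $P=\Delta\times[0,1]$, and $\fM$ is supported on the edge $F=\{\ell=0\}$. The time-$t$ flow of $\ell$ on the round sphere extends over the zero section exactly when $t\in\pi\ZZ$; for $t=\pi$ it is the antipodal map. So for $x\in F$ we have
\[
\fE_x=\{\xi_\ell\in\pi\ZZ\},\qquad\fS_x=\{\xi_\ell=0\}.
\]
We modify $M$ at both ends of $F$ in the same way.

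The model at the end $v=0$ is $X=T^*S^2\times\CC$. The compact set $K=\{\exp\xi\mid\xi_\ell=\pi\}$ does not contain $1$. So a $\kappa$-orbit in $X^0$ has a $\kappa$-invariant neighborhood $\Omega\subset X^0$, closed in $X\setminus L$, with $t\Omega\cap\Omega=\varnothing$ for all $t\in K$. Choose a Hamiltonian of degree $2$ on $X\setminus L$, supported in $\Omega$, whose time-one flow $\gamma$ is not the identity. Let $\psi'=\psi\circ\gamma$ on $X\setminus L$ and $\psi'=0$ on $L$.

Then $(X,\psi')$ is a homogeneous model. For \ref{it:c}, use the products of $1,\ell^2,J,w$ with $\exp(-1/(\ell^2+w^2))$; composed with $\psi'$, they are smooth and flat along $L$. After cutting off the Hamiltonian away from $L$, the modification takes place inside $M$. We obtain a conical system $M'$ over $P$ which is isomorphic to $M$ away from the ends of $F$.

We claim that no $t\in K$ extends over $L$ for the new system. Otherwise both $t$ and $\gamma^{-1}t\gamma$, formed with the old action, extend to smooth homogeneous maps of $X$. They agree outside the preimage of the closed cone $\psi(\Omega)\cup\{0\}$. This open set meets every fiber of $\kappa_0$, because it contains all points with $\ell=0<w$. By Lemma~\ref{lem:coord}\,\emph{a)}, the two maps agree everywhere. So $t$ preserves the non-empty set of points moved by $\gamma$, contrary to the choice of $\Omega$.

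Hence the sheaf $\fM'$ of $M'$ is supported on $F$ and equals $\ZZ$ on the open edge, while its stalks at both ends map onto $2\ZZ$. Therefore
\[
H^1(P,\fM')=\ZZ/2\ZZ.
\]
By Theorem~\ref{thm:main}, there are exactly two isomorphism classes of systems over $P$ which are locally isomorphic to $M'$.

\end{document}
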